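# Landauer Conductance of Luttinger Liquids with Leads and Extended Backscattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a spinless Luttinger wire attached to non-interacting leads keeps the conductance $e^2/h$ when weak impurities are spread along its whole length. For disorder strength $D$ and Luttinger parameter $K<3/2$, this holds up to the Giamarchi–Schulz length $D^{-1/(3-2K)}$, with an arbitrarily small loss in the exponent. For $K\ge 3/2$ it holds up to any power of $1/D$. The proof is non-perturbative and applies to individual samples. For repulsive interactions we also show that the Born correction is asymptotically exact, so the exponent in our bound is optimal. Umklapp scattering obeys a similar theorem with threshold $K=2$. The conductance is taken at the lowest Matsubara frequency, and the temperature may be as small as any inverse power of the length.

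---

A clean single-channel wire between non-interacting leads has conductance $e^2/h$ per spin orientation, whatever its Luttinger parameter $K$. This was shown by Maslov and Stone [1], by Safi and Schulz [2], and by Ponomarenko [3], and it accounts for the plateaus seen in GaAs wires [4]. The result was later traced to the separate conservation of right- and left-moving charge [5], and related universality theorems have been proved for clean models [6]. Impurity and Umklapp scattering destroy this conservation law. Reference [1] excludes both, and cautions that its answer applies only while the wire is too short for impurities to matter.

Perturbation theory indicates how short that is. Scaling arguments [7,8], since extended to two loops [9], predict a localization length $D^{-1/(3-2K)}$ for $K<3/2$ and delocalization at weak disorder for $K>3/2$. For a repulsive wire of length $L$ with leads, Maslov [10] and Safi and Schulz [11] found a correction of order $DL^{3-2K}$ at first order in $D$. These calculations do not bound the terms they omit.

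Rigorous results exist for the homogeneous two-dimensional sine-Gordon model in its massless phase [12], which corresponds to $K\ge2$, and for arbitrary phases at large $K$ [13]. They include neither leads nor the cancellations responsible for the threshold $3/2$. We know of no earlier non-perturbative control of the conductance of a disordered Luttinger wire up to the predicted length.

In this paper we first express the Kubo conductance through a partition function and evaluate its clean and Born terms. We then prove a general theorem that bounds the full correction for every $K>0$. A second theorem identifies the correction with the Born term when $K\le1$.

## I. KUBO FORMULA CALCULATION

We set $\hbar=k_B=1$ and measure conductance in units of $e^2/h$. Using the travel time $\int dx/v(x)$ as the coordinate removes the velocity. The short-distance cutoff is the unit of length. In the normalization of Ref. [1],

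$$
S_0=\frac1{8\pi}\int dx\int_0^\beta \frac{d\tau}{K(x)}\left[(\partial_\tau\phi)^2+(\partial_x\phi)^2\right],
\tag{1}
$$

with $K(x)=K$ for $0<x<L$ and $K(x)=1$ in the leads. Throughout, $L$ is an integer and $\beta\ge L$.

Scatterers sit at $y=1,\dots,L-1$. We write $\phi(y,\tau)$ for the field averaged with a fixed smooth non-negative weight supported in $[y-\frac12,y+\frac12]$. This averaging is understood in all propagators below. Backscattering adds to the action

$$
V(\phi)=\sum_y\int_0^\beta d\tau\left[\xi_y e^{i\phi(y,\tau)}+{\rm c.c.}\right],\qquad |\xi_y|\le\lambda .
\tag{2}
$$

Forward scattering only changes the phases of the $\xi_y$. We treat two cases, each with its own exponent $\gamma$.

* **(D) Disorder.** Here $\xi_y=\sigma_ya_y$, with arbitrary fixed complex $a_y$ and independent fair signs $\sigma_y$, and $\gamma=\max(\frac32-K,0)$. By conditioning, this covers all bounded, independent, symmetrically distributed amplitudes. The disorder strength is $D=\lambda^2$.
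* **(U) Arbitrary potential, including Umklapp.** The $\xi_y$ are arbitrary, and $\gamma=\max(2-K,0)$.

Let a fraction $e_y\ge0$ of the voltage drop at site $y$, with $\sum e_y=1$, and average the current with the same weights. At the lowest Matsubara frequency $\omega=2\pi/\beta$, the Kubo formula gives

$$
g=\frac{\omega}{2\pi}\sum_{y,y'}e_ye_{y'}\int_0^\beta d\tau\cos\omega\tau\,\langle\phi(y,\tau)\phi(y',0)\rangle=2\langle X^2\rangle,
\tag{3}
$$

where $X=\beta^{-1}\sum_ye_y\int d\tau\,\phi(y,\tau)\cos\omega\tau$. This is the linear response to a voltage switched on as $e^{\omega t}$. The switching is slow compared with the transit time when $\beta\gg L$.

The method of images gives the clean propagator in the wire:

$$
G(y,\tau;y',\tau')=K\sum_{n\in\mathbb Z}r^{|n|}\,\mathcal G(y-y'_n,\tau-\tau'),\qquad r=\frac{1-K}{1+K}.
\tag{4}
$$

Here $y'_n=L/2+nL+(-1)^n(y'-L/2)$ and $\mathcal G(x,\tau)=-\ln(\cosh\omega x-\cos\omega\tau)+{\rm const}$. Since the leads are infinite, the constant mode of $\phi$ is uniform modulo $2\pi$ and independent of all field differences.

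It follows that

$$
f(y,\tau)\equiv\langle\phi(y,\tau)X\rangle_0=f_y\cos\omega\tau,\qquad
f_y=K\sum_{y',n}e_{y'}r^{|n|}e^{-\omega|y-y'_n|}.
\tag{5}
$$

Because $K\sum_nr^{|n|}=1$, the clean conductance is

$$
g_0=\sum_ye_yf_y=1+O(L/\beta),
\tag{6}
$$

which is the result of Refs. [1–3].

Now put $Z(\psi)=\langle e^{-V(\phi+\psi)}\rangle_0$. A Gaussian shift gives $\langle e^{sX}\rangle=e^{s^2g_0/4}Z(sf)/Z(0)$, and $\langle X\rangle=0$ by time-translation invariance. Hence, exactly,

$$
g=g_0+2\,\partial_s^2\ln Z(sf)\big|_{s=0}.
\tag{7}
$$

The term of first order in $\xi$ vanishes. The second-order (Born) term is

$$
g_2=-2\sum_{y,y'}\xi_y\xi^*_{y'}\iint d\tau\,d\tau'\,[f(y,\tau)-f(y',\tau')]^2
\left\langle e^{i[\phi(y,\tau)-\phi(y',\tau')]}\right\rangle_0 .
\tag{8}
$$

Take case (D) with $|a_y|=\lambda$ and $K\le1$, so that $r\ge0$. The sign average is

$$
\overline{g_2}=-2\lambda^2\beta\sum_yf_y^2\int_0^\beta d\tau\,(1-\cos\omega\tau)\,\Gamma_y(\tau),
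$$

where, with $d_n=\max(1,|y-y_n|)$,

$$
-\ln\Gamma_y(\tau)=K\sum_nr^{|n|}\ln\left[1+\frac{\sin^2(\omega\tau/2)}{\sinh^2(\omega d_n/2)}\right]+O(1).
$$

For $\tau\le L$ we keep only $n=0$. For $\tau\ge L$ we use $d_n\le(|n|+1)L$ and $K\sum_{n\ne0}r^{|n|}=1-K$. This gives $\Gamma_y(\tau)\le CL^{2-2K}\tau^{-2}$ for all $\tau\le\beta/2$.

If $L/4\le y\le3L/4$, then $d_n\ge L/2$ for $n\ne0$. The reverse inequality then holds, with a smaller constant, for $\beta/4\le\tau\le\beta/2$. Since $Ke^{-2\pi}\le f_y\le1$, we recover the scaling of Refs. [10,11]:

$$
c\lambda^2L^{3-2K}\le-\overline{g_2}\le C\lambda^2L^{3-2K}.
\tag{9}
$$

## II. CONDUCTANCE THEOREM

We call a quantity *negligible* if it is smaller than every power of $1/L$.

**Theorem 1.** *Fix $K,\epsilon,\delta>0$ and $p\ge1$. If $L$ is large enough, $L\le\beta\le L^p$ and $\lambda\le L^{-\gamma-\epsilon}$, then*

$$
|g-g_0|\le L^{-2\epsilon+\delta}.
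\tag{10}
$$

*This holds for every potential in case (U), and outside a set of signs of negligible probability in case (D).*

**Theorem 2.** *In case (D), suppose also that $K\le1$ and $|a_y|=\lambda=L^{-\gamma-\epsilon}$. Then $|g-g_0-g_2|\le L^{-3\epsilon+\delta}$ except with negligible probability. Moreover,*

$$
cDL^{3-2K}\le g_0-\overline g\le CDL^{3-2K}.
\tag{11}
$$

The perturbation $V$ has size $\lambda L\beta$, which is large in the cases of interest. We therefore integrate out the field in a bounded number of steps, each changing the scale by a small power of $L$.

Three of the tools are standard: finite-range decomposition [14], cumulant expansion with large-field cutoffs [15], and complex translation of charged terms [16]. The additional step is to exploit the random signs at every scale. This requires control of the phases produced when the scatterers generate forward scattering.

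### Scales

Choose an integer $J\ge10/\min(\epsilon,\delta)$ and put

$$
b=\lceil L^{1/J}\rceil,\qquad \ell_j=b^j,\qquad R=(\ln L)^{2/3}.
$$

Define $j_*\le pJ$ by $\ell_{j_*}\le\beta<\ell_{j_*+1}$. Let $\gamma_j=\gamma$ for $j<J$ and $\gamma_j=0$ for $j\ge J$, and set

$$
z_j=L^{-\epsilon}\left(\ell_{\min(j,J)}/\ell_J\right)^{\gamma},\qquad \theta_j=b^4z_j^2 .
\tag{12}
$$

Then $\lambda\le Cz_0$, $z_{j+1}=b^{\gamma_j}z_j$, $b^4z_j\le L^{-\epsilon/2}$ and $\theta_j\le z_j$.

Constants may depend on the fixed parameters and on an accuracy exponent $M$, chosen at the end. We write $A\prec B$ for $A\le L^{o(1)}B$, uniformly in the amplitudes, $\beta$ and $e_y$. The choice of $R$ makes $e^{CR}\prec1$ and $e^{-cR^2}$ negligible.

Divide the sites into nested *columns* of width $\ell_j$. Column $i$ has first site $y_i$ and base point $o_i=(y_i,0)$. A *cell* is a column times a time interval of length between $\ell_j$ and $2\ell_j$. We write ${\rm Lip}\,\phi$ for the Lipschitz constant in $(y,\tau)$. By Eq. (5), ${\rm Lip}\,f\le C/\beta$.

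Let $B(x,\tau)$ be smooth, radial, positive definite and supported in the unit disc, with $B(0)=1$. Fourier transformation shows that, up to a constant,

$$
\mathcal G(x,\tau)=2\sum_{m\in\mathbb Z}\int_0^\infty\frac{dt}{t}\,B\!\left(\frac xt,\frac{\tau+m\beta}{t}\right).
\tag{13}
$$

Split the $t$ integral at $\ell_0,\dots,\ell_{j_*}$ and insert the pieces in Eq. (4). This gives $G=G_0+\dots+G_{j_*+1}$, where $G_0$ comes from $t<1$.

Each piece is positive definite. Indeed, with $\tilde y=y-L/2$ and $\Pi(\alpha)=\sum_nr^{|n|}\cos n\alpha>0$,

$$
\sum_nr^{|n|}\cos k(y-y'_n)=\Pi(kL)\cos k\tilde y\cos k\tilde y'+\Pi(kL+\pi)\sin k\tilde y\sin k\tilde y' .
$$

Thus $\phi=\sum_j\zeta_j$ with independent Gaussian fields $\zeta_j$, the last of which carries the uniform constant mode. Put $\phi_{>j}=\sum_{k>j}\zeta_k$.

**Lemma 1.**

(a) *For $j\le j_*$, $G_j$ has range at most $\ell_j+1$ in each coordinate.*

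(b) *For $j\ge1$, derivatives or differences of $G_j$ of order $m\ge1$ are $O(\ell_{j-1}^{-m})$. For the last piece this holds when $m\ge2$.*

(c) *The mixed difference in $y,y'$ of $\int_0^\beta d\tau\sum_{k>j}G_k$ is $O(1/\ell_j)$. It vanishes for $|y-y'|>\ell_j+2$.*

(d) *Let $j<j_*$ and $\rho_i=\exp[-G_{j+1}(o_i,o_i)/2]$. For each column $I$ of width $\ell_{j+1}$,*

$$
\Big(\sum_{i\subset I}\rho_i^2\Big)^{1/2}\prec b^{\gamma_j-1}.
$$

*In case (U), also $\sum_{i\subset I}\rho_i\prec b^{\gamma_j-1}$.*

*Proof.* Parts (a) and (b) follow from Eq. (13), using $|y-y'_n|\ge|y-y'|$ and $|r|<1$.

For (c), put $\bar B(x)=\int B\,d\tau$. The second $x$ derivative of the time integral of the part $t>\ell_j$ of Eq. (13) is $(2/x)\bar B'(x/\ell_j)$. This is $O(1/\ell_j)$ and vanishes for $|x|\ge\ell_j$.

For (d), the relevant piece of $\mathcal G(x,0)$ equals $2\ln_+[\ell_{j+1}/\max(|x|,\ell_j)]+O(1)$. If $j\ge J$, there is only one column. Image $n$ then contributes $2\ln b+O(\ln(2+|n|))$, so $\rho_i\le C/b$.

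If $j<J$, only $n=0$ and the nearest image contribute more than $O(1)$:

$$
G_{j+1}(o_i,o_i)=2K\left[\ln b+r\ln(b/m_i)\right]+O(1).
$$

Here $m_i$ is the distance from $y_i$ to the nearer contact in units of $\ell_j$, rounded up and capped at $b$. For $K\le1$ this gives $\rho_i\le Cb^{-K}$. For $K>1$ we have $K|r|\le K-1$, so $\rho_i\le Cb^{-1}m_i^{1-K}$. There are at most $b$ columns in $I$, and each value $m_i<b$ occurs at most twice. Summation gives (d). ∎

### Two estimates

We use the following cumulant bound [17]. Let $Y$ be a sum of $A$ random variables, each bounded by $z$, with a dependency graph of degree less than $\Delta$. This means that subfamilies with no edge between them are independent. Then

$$
|\kappa_m(Y)|\le2^{m-1}m^{m-2}A\Delta^{m-1}z^m .
$$

If $4e\Delta z\le1$, the cumulant series converges in a disc of radius greater than one. Analytic continuation then gives

$$
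\Big|\ln\langle e^{-Y}\rangle-\sum_{m=1}^N\frac{(-1)^m}{m!}\kappa_m(Y)\Big|\le2A(2e\Delta z)^{N+1}.
\tag{14}
$$

We will always have $A\le L^{p+2}$ and $\Delta z\le L^{-\epsilon/2}$. We fix $N\ge2$ so that the error is $O(L^{-M})$.

**Lemma 2.** *Let $U$ be a sum of real terms, one for each cell of scale $j\le j_*$. Suppose each term is bounded by $b^{-2}$ and depends only on the field within $C\ell_j$ of its cell. Under the normalized weight $e^{-U(\phi_{>j})}$, we have ${\rm Lip}\,\phi_{>j}\le R/(8\ell_j)$ except with negligible probability.*

*Proof.* Take $k>j$ and a box $Q$ of side $\ell_{k-1}$. Let $E$ be the event that ${\rm Lip}\,\zeta_k>R/[8(j_*+1)\ell_j]$ on $Q$, and put $\nu=\ell_{k-1}/\ell_j$. By Lemma 1(b) and the Gaussian tail bound for suprema, the free probability of $E$ is at most $Ce^{-cR^2\nu^2}$.

Let $U_1$ collect the terms within $C\ell_k$ of $Q$, or all terms if $k=j_*+1$. There are at most $Cb^2\nu^2$ of them, so $|U_1|\le C\nu^2$. By Lemma 1(a), $U-U_1$ is independent of $E$ under the free measure. The weight therefore raises the probability of $E$ by at most a factor $e^{2C\nu^2}$. A union bound over $k$ and $Q$ finishes the proof. ∎

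We use Lemma 2 to compare partition functions. Suppose two weights each give negligible probability to the complement of an event, and their exponents differ negligibly on that event. Then the logarithms of their integrals differ negligibly.

### Effective potentials

A *local term* for column $i$ at scale $j$ is an entire function $F$ of the field in a box of size $C\ell_j$ around $o_i$, real on real fields. We require a decomposition into charges,

$$
F=\sum_{|q|\le C}F_q,\qquad F_q(\phi+c)=e^{iqc}F_q(\phi)\quad\text{for constant }c,
$$

and the crude growth bound

$$
|F_q(\phi)|\le L^C(1+\|\phi\|_\infty)^Ce^{C\|{\rm Im}\,\phi\|_\infty}.
$$

All operations below preserve these properties. The growth bound ensures that Gaussian events of negligible probability contribute negligibly to every moment we use.

The norm of a term is a supremum over complex fields:

$$
\|F_q\|_j=\sup\{|F_q(\phi)|:\ \phi(o_i)=0,\ {\rm Lip}\,\phi\le R/\ell_j\}.
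$$

With $\phi^\tau$ denoting the field translated in time, an effective potential has the form

$$
V_j(\phi)=\sum_i\int_0^\beta\frac{d\tau}{\ell_j}F_{j,i}(\phi^\tau).
$$

Define $\hat V_j$ by setting each term to zero whenever its argument has Lipschitz constant above $R/\ell_j$ on its box. Put $Z_j(\psi)=\langle e^{-\hat V_j(\phi_{>j}+\psi)}\rangle_0$.

**Proposition.** *For $0\le j\le j_*$ and every sign configuration, there are local terms $F_{j,i}$ and a real function $u_j(y)$, with $u_j(1)=0$, such that the following hold.*

(A) *$\|F_{j,i,\pm1}\|_j\prec z_j$, and $\|F_{j,i,q}\|_j\prec\theta_j$ for $q\ne\pm1$.*

(B) *In case (D), $F_{j,i}(\phi-u_j(y_i))$ and $u_j(y+1)-u_j(y)$ depend only on the signs within $C\ell_j$ of $y_i$ and $y$, respectively. Reversing all those signs shifts the argument of the former by $\pi$ and leaves the latter unchanged. Reversing all signs to the right of any point changes $u_j$ everywhere by $\prec b^5L^{-2\epsilon}$.*

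(C) *For real $|s|\le1$,*

$$
\ln Z(sf)={\rm const}+\ln Z_j(sf)+O(L^{-M}),
$$

*with a constant independent of $s$. In case (D) we exclude a set of signs of negligible probability.*

*Proof.* We argue by induction on $j$.

*1. The initial step.* Integrate out $\zeta_0$ using Eq. (14), and let $V_0$ be minus the truncated cumulant sum. The cumulant of order $m$ is an integral of products of $m$ factors $e^{\pm i\phi}$ over a bounded box, with total coefficient $O(\lambda^m)$. First order contains only the charges $\pm1$. This gives (A), and (B) holds with $u_0=0$.

Both $V_0$ and $\hat V_0$ are $O(\lambda)$ per cell for all real fields, and they agree on small fields. Lemma 2 gives (C).

*2. Cumulants.* Let $j<j_*$, $\zeta=\zeta_{j+1}$ and $F_i=F_{j,i}$. For a column $I$ of width $\ell_{j+1}$, define

$$
\tilde F_I(\phi)=b\sum_{m=1}^N\frac{(-1)^{m-1}}{m!}\sum_{i_1\subset I}\ \sum_{i_2,\dots,i_m}\int\prod_{a=2}^m\frac{d\tau_a}{\ell_j}\;
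\kappa\Big(F_{i_1}(\phi+\zeta),F_{i_2}((\phi+\zeta)^{\tau_2}),\dots\Big).
\tag{15}
$$

The joint cumulants are taken over $\zeta$. The associated potential $\tilde V$ at scale $j+1$ is minus the truncated cumulant series of $\ln\langle e^{-V_j(\phi+\zeta)}\rangle$. By Lemma 1(a), only clusters of diameter $C\ell_{j+1}$ contribute, so $\tilde F_I$ is local.

We estimate it on the domain

$$
\mathcal D=\{\phi(o_I)=0,\ {\rm Lip}\,\phi\le2R/\ell_{j+1}\},
$$

where $|\phi|\le CR$ on the box. Except with negligible probability, ${\rm Lip}\,\zeta\le R/(2\ell_j)$. All fixed moments of $F_{i,q}(\phi+\zeta)$ are therefore controlled by (A).

The order-$m$ term of Eq. (15) has total weight $O(b^{2m})$, so it is $\prec(b^2z_j)^m$. All orders $m\ge2$ together are $\prec\theta_j$, which is within the bound required for every charge. It remains to treat $m=1$.

*3. First order.* Put $F^\circ_{i,q}(\phi)=F_{i,q}(\phi-\phi(o_i))$. A complex Gaussian translation gives

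$$
\begin{aligned}
\langle F_{i,q}(\phi+\zeta)\rangle&=e^{iq\phi(o_i)}A_{i,q}(\phi),\\
A_{i,q}(\phi)&=\rho_i^{q^2}\left\langle F^\circ_{i,q}\big(\phi+\zeta+iqG_{j+1}(\cdot,o_i)\big)\right\rangle .
\end{aligned}
\tag{16}
$$

The imaginary shift has Lipschitz constant $O(1/\ell_j)$. Hence, for ${\rm Lip}\,\phi\le R/(4\ell_j)$, we have $|A_{i,q}|\prec\rho_i^{q^2}$ times the bound in (A).

If $\phi\in\mathcal D$, then $t\phi$ lies in this range for complex $|t|\le b/8$. By Cauchy's estimate, subtracting $A_{i,q}(0)$ gains a factor $b^{-1}$. Subtracting the linear term as well gains $b^{-2}$.

For $|q|\ge2$, Lemma 1(d) bounds the first-order contribution by

$$
b\sum_{i\subset I}\rho_i^2\,\theta_j\prec b^{2\gamma_j-1}\theta_j\le\theta_{j+1}.
$$

*4. Unit charge.* It suffices to treat $q=1$, since reality determines $q=-1$. Let $\alpha_i=A_{i,1}(0)$, so that $|\alpha_i|\prec\rho_iz_j$. The first-order contribution is

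$$
b\sum_{i\subset I}\alpha_ie^{i\phi(o_i)}
$$

plus an error $\prec z_j\sum_i\rho_i\prec b^{\gamma_j-1/2}z_j$.

On $\mathcal D$, the supremum and total variation of $e^{i\phi(o_i)}$ along $I$ are $\prec1$. Summation by parts bounds the displayed expression by $L^{o(1)}bS_I$, where $S_I$ is the largest modulus of a partial sum of the $\alpha_i$. In case (U), Lemma 1(d) immediately gives $bS_I\prec z_{j+1}$.

In case (D), let $\bar\alpha_i$ be the maximum of $|\alpha_i|$ over all signs, and let $\Sigma_I=(\sum_{i\subset I}\bar\alpha_i^2)^{1/2}$. Call $I$ *regular* if $S_I\le R\Sigma_I$. Then again $bS_I\prec z_{j+1}$. If $I$ is not regular, we delete the charges $\pm1$ from $\tilde F_I$, so that the bound holds for all signs.

We claim that irregularity has negligible probability. By (B), $\alpha_i=e^{iu_j(y_i)}\alpha_i^\circ$, where $\alpha_i^\circ$ depends on the signs in a window of width $C\ell_j$ around $y_i$ and is odd under their reversal. The full $\alpha_i$ depends on no sign to the right of this window, after enlarging $C$ if necessary.

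Condition on the signs to the left of the window and reverse all the others. This preserves the conditional distribution. It also changes $\alpha_i$ to $-\alpha_i$, up to a phase $\prec b^5L^{-2\epsilon}$. The conditional mean $\mu_i$ therefore satisfies $|\mu_i|\prec b^5L^{-2\epsilon}\bar\alpha_i$, and

$$
\sum_{i\subset I}|\mu_i|\le L^{o(1)}b^{11/2}L^{-2\epsilon}\,\Sigma_I\le\Sigma_I .
$$

Split the columns into a bounded number of arithmetic progressions with disjoint windows. Along each progression, the $\alpha_i-\mu_i$ are martingale differences bounded by $2\bar\alpha_i$. The maximal Azuma–Hoeffding inequality bounds the probability of $S_I>R\Sigma_I$ by $Ce^{-cR^2}$, as claimed.

*5. Zero charge.* Write the neutral part of $\tilde F_I$ as its value at $\phi=0$, plus its linear part $\Lambda_I$, plus a remainder. At first order there are at most $b$ columns and a prefactor $b$. Steps 2 and 3 then show that the remainder is $\prec\theta_j$ on $\mathcal D$, and that

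$$
|\Lambda_I(\phi)|\prec b\,\theta_j\,\ell_{j+1}{\rm Lip}\,\phi .
\tag{17}
$$

For $j\ge J$ there is one column, and the factor $b$ is absent.

The functional $\Lambda(\phi)=\sum_I\int\Lambda_I(\phi^\tau)\,d\tau/\ell_{j+1}$ depends only on the time average of $\phi$ and annihilates constants. It is the forward scattering generated in this step. In particular $\Lambda(f)=0$.

We remove it by the real, static shift

$$
w(y)=-\left\langle\left[\phi_{>j+1}(y,0)-\phi_{>j+1}(1,0)\right]\Lambda(\phi_{>j+1})\right\rangle_0 .
$$

For any functional $H$ that is $2\pi$-periodic in the constant mode,

$$
\langle e^{-\Lambda(\phi_{>j+1})}H(\phi_{>j+1})\rangle_0={\rm const}\,\langle H(\phi_{>j+1}+w)\rangle_0 .
\tag{18}
$$

By Lemma 1(c), each increment of $w$ involves only the $\Lambda_I$ within distance $C\ell_{j+1}$. Together with Eq. (17), the same lemma gives

$$
{\rm Lip}\,w\prec b\,\theta_j/\ell_{j+1}\ll1/\ell_{j+1}.
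\tag{19}
$$

We now define

$$
F_{j+1,I}(\phi)=\big[\tilde F_I-\tilde F_{I,0}(0)-\Lambda_I\big](\phi+w),\qquad u_{j+1}=u_j+w .
\tag{20}
$$

If $\phi$ is in the domain of the norm at scale $j+1$, then $\phi+w-w(y_I)\in\mathcal D$. The constant $w(y_I)$ contributes only a phase to each charge. This proves (A).

*6. Dependence on the signs.* The function $\tilde F_I(\phi-u_j(y_I))$ is built from the functions $F_i(\phi-u_j(y_i))$ and the differences $u_j(y_i)-u_j(y_I)$ for nearby columns. It therefore depends only on nearby signs, and reversing them shifts its argument by $\pi$.

Regularity of $I$, the neutral functional $\Lambda_I$ and the increments of $w$ are consequently local and unchanged by reversal. With Eq. (20), this proves the first two assertions of (B).

Now reverse all signs to the right of some point. An increment of $w$ can change only if its window contains that point, and there are $O(\ell_{j+1})$ such increments. By Eq. (19), $w$ changes by $\prec b\theta_j\le b^5L^{-2\epsilon}$. This completes (B).

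*7. The partition functions.* Suppose all columns are regular, and put $\psi=sf$ and $\phi=\phi_{>j+1}$. Each cell of $\hat V_j$ is $\prec z_j$ for all real fields, and the dependency degree is $O(b^2)$. Equation (14) gives, uniformly in $\phi$,

$$
\left\langle e^{-\hat V_j(\phi+\psi+\zeta)}\right\rangle_\zeta=e^{-W(\phi+\psi)+O(L^{-M})}.
$$

Here $W$ is built as in Eq. (15) from the cut-off terms. Its cells at scale $j+1$ are $\prec b^2z_j$, so Lemma 2 applies to it.

On the event ${\rm Lip}\,\phi\le R/(4\ell_{j+1})$, the cutoffs in $W$ act only for a negligible set of $\zeta$. On this event, up to a negligible error,

$$
W(\phi+\psi)=\tilde V(\phi+\psi)={\rm const}+\Lambda(\phi)+\hat V_{j+1}(\phi-w+\psi).
\tag{21}
$$

By Lemma 2, the complement of the event has negligible probability under the weight $e^{-W}$. The same is true for the weight defined by the right side of Eq. (21). Indeed, Eq. (18) says that $\phi-w$ is then distributed with the weight defining $Z_{j+1}(\psi)$, so Lemma 2 and Eq. (19) apply.

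Comparing the two integrals and using Eq. (18) gives

$$
\ln Z_j(\psi)={\rm const}+\ln Z_{j+1}(\psi)+O(L^{-M}).
$$

The number of steps is bounded, so (C) follows. ∎

### Proof of Theorem 1

At scale $j_*$ there are only $O(b^2)$ cells. Apply Eq. (14) to the last field, treating all cells as mutually dependent, and remove the cutoffs at negligible cost. For real $|s|\le1$,

$$
\begin{aligned}
\ln Z(sf)&={\rm const}+P(s)+O(L^{-M}),\\
P(s)&=\sum_{m=1}^N\frac{(-1)^m}{m!}\kappa_m\big(V_{j_*}(\zeta_{j_*+1}+sf)\big).
\end{aligned}
\tag{22}
$$

The function $P$ is entire. At $m=1$ the charged terms vanish on averaging over the constant mode. For complex $|s|\le1$, property (A) therefore gives

$$
|P(s)|\prec b^2\theta_{j_*}+(b^2z_{j_*})^2\prec b^6L^{-2\epsilon}.
$$

By Cauchy's estimate, $P''(0)$ obeys the same bound.

We must also differentiate the error in Eq. (22). The first three $s$ derivatives of $V(\phi+sf)$ are $O(L\beta)$, uniformly in $\phi$. The third derivative of the error is thus $O(L^{3p+3})$ for $|s|\le1/2$. A second difference with step $L^{-M/3}$, combined with Eq. (7), yields

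$$
g-g_0=2P''(0)+O(L^{-M/3+3p+3}).
\tag{23}
$$

Take $M$ large. Since $b^6\le CL^{3\delta/5}$, Eq. (10) follows. ∎

### Proof of Theorem 2

For $K\le1$ we have $2\gamma\ge1$. The linear term in Eq. (17) then already obeys the bound $\prec\theta_{j+1}$ required in (A). We may keep it in $F_{j+1,I}$ and set $w=0$ at every step.

If we also ignore the deletion rule, the construction becomes polynomial in the amplitudes, with degree bounded by some constant $d$. It agrees with the actual construction whenever all columns are regular.

Run the construction with $\epsilon$ and $\delta$ both replaced by $\epsilon_1=\min(\epsilon,\delta)/4$. Use the amplitudes $tL^{\epsilon-\epsilon_1}\xi_y$, with $0\le t\le1$, and let $Q(t)$ be the resulting polynomial $2P''(0)$. The actual wire corresponds to $t_*=L^{\epsilon_1-\epsilon}$.

Except with negligible probability, all columns are regular at each of the values $t=0,1/d,\dots,1$ and $t=t_*$. At those values $|Q(t)|\le1$. Lagrange interpolation then bounds every coefficient of $Q$ by a constant.

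Each cumulant step is exact through order $N\ge2$ as a formal series in $t$. The terms of $Q(t_*)$ of degree at most two therefore sum to $g_2$. The remaining terms are $O(t_*^3)$. With $M$ large, Eq. (23) gives

$$
|g-g_0-g_2|\le L^{-3\epsilon+\delta}.
$$

For all signs, $g$ and $g_2$ are bounded by a power of $L$, so the exceptional set contributes negligibly to their averages. Choosing $\delta<\epsilon$ and using Eq. (9), with $DL^{3-2K}=L^{-2\epsilon}$, proves Eq. (11). ∎

## III. DISCUSSION

Take $\beta=L^p$ with $p>1$. Equations (6) and (10) show that the conductance tends to $e^2/h$ as $L\to\infty$ in each of the following regimes, where $\eta>0$ is arbitrarily small and $A$ arbitrarily large.

| Backscattering | Interaction | Allowed lengths |
|---|---|---|
| Random | $K<3/2$ | $L\le D^{-1/(3-2K)+\eta}$ |
| Random | $K\ge3/2$ | $L\le D^{-A}$ |
| Arbitrary | $K<2$ | $L\le\lambda^{-1/(2-K)+\eta}$ |
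| Arbitrary | $K\ge2$ | $L\le\lambda^{-A}$ |

The quantization found in Refs. [1–3] thus survives backscattering on every site. Within this model and frequency range, the Giamarchi–Schulz length is a lower bound on the length needed to spoil it, up to the loss $\eta$ in the exponent.

The thresholds can be read off from step 4 of the proof. A change of scale by $b$ supplies a factor $b$ from time and $b^{-K}$ from fluctuations. Space supplies $b$ for an arbitrary potential, but only $b^{1/2}$ for random signs. Beyond the scale $L$ only the leads matter, and the factors $b$ and $b^{-1}$ cancel.

For repulsive interactions, Theorem 2 separates the roles of the two Luttinger parameters. The leads fix the plateau, while the wire fixes the exponent of the departure from it. This was anticipated in Ref. [1] and computed at lowest order in Refs. [10,11]. Here it holds for the full conductance, and it shows that the exponent in Eq. (10) cannot be improved for $K\le1$.

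The theorems concern the spinless bosonized model with a step in $K(x)$. They give the response at $\omega=2\pi T$ for temperatures down to any inverse power of $L$, but not the strict limit $\omega\to0$ at fixed $L$. They also do not prove localization beyond the Giamarchi–Schulz length, or delocalization at fixed $D$ and infinite length for $K>3/2$. The latter would require control of rare regions in which the cancellations of step 4 fail.
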